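# A short proof of Gu's theorem on the low-degree cohomology of $BPU_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu determined the ring $H^*(BPU_n;\mathbb Z)$ in degrees at most $10$, for every $n$. We give a short, self-contained proof. It uses Gu's spectral sequence, but it needs no formula for any differential beyond $d_3$, no chain-level model, no matrix reduction and no formulas for the generators of infinite order. The same argument gives the $p$-torsion through degree $2p+4$ for every odd prime $p$.

## 1. Introduction

Cohomology is integral unless stated otherwise. Fix $n>1$, and write $B=BPU_n$ and $K=K(\mathbb Z,3)$. Put $\epsilon_p=\gcd(p,n)$. Put $\delta=2$ if $n\equiv2\pmod4$, and $\delta=1$ otherwise.

**Theorem A** (Gu [G, Theorem 1.1]). *In degrees at most $10$, the graded ring $H^*(B)$ is isomorphic to*
$$A_n=\mathbb Z[e_2,\dots,e_{\min(5,n)},x,y,z]/I_n,\qquad |e_i|=2i,\ \ |x|=3,\ \ |y|=8,\ \ |z|=10,$$
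*where $I_n$ is generated by*
$$nx,\quad \epsilon_2x^2,\quad \epsilon_3y,\quad \epsilon_2z,\quad \delta e_2x,\quad (\delta-1)(z-e_2x^2),\quad e_3x.$$
*The last relation is omitted when $n=2$. The classes $x,y,z$ are pulled back from $K$.*

Gu writes $x_1,y_{3,0},y_{2,1}$ for $x,y,z$. Our treatment of the prime $3$ works unchanged at every odd prime, so we also obtain the following.

**Theorem B** (Gu [G, Theorem 1.2]; Gu–Zhang–Zhang–Zhong [GZZZ]). *Let $p$ be an odd prime dividing $n$, and let $4\le k\le 2p+4$. The $p$-primary torsion of $H^k(B)$ is zero unless $k=2p+2$. In that degree it is $\mathbb Z/p$ and is pulled back from $K$.*

### Previous work

Antieau and Williams [AW] computed $H^k(B)$ for $k\le5$. Gu proved Theorem A with the Serre spectral sequence of $BU_n\to B\to K$. His proof has three stages.

1. It builds an explicit chain model of the path fibration of $K$ from Cartan's constructions, and reads off higher differentials [G, §2 and Appendix].
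2. It determines the spectral sequence of the maximal torus, and transports its differentials to $B$ [G, §3].
3. It computes degree by degree, using matrix reductions with separate cases for $n=2,3$, the values of $d_5$ and $d_7$, and explicit polynomials for $e_2$, $e_3$ and their products [G, §§4–7].

Fan [F] extended the ring computation to degree $11$, and computed odd torsion in a larger range than Theorem B. Fan, Zha, Zhang and Zhong [FZZZ] found the ring through degree $13$ and the groups through degree $14$. These papers and [GZZZ] all take Gu's formulas for the higher differentials as input. I know of no earlier proof of Theorem A that avoids them.

### What is new

The theorems are known. The contribution is the proof, which makes three changes.

* **No higher differential is evaluated.** In our range only one is nonzero at each odd prime, and it runs between groups of order $p$. So it suffices to know that it exists. Its existence follows from the vanishing of the odd cohomology of the classifying space of a torus, together with the fact that $t^{p-1}$ has no $p$-integral antiderivative (Lemma 3). This removes stage 1, and all of stage 2 except the formula for $d_3$.
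* **One integration by parts replaces the matrices.** Lemma 2 bounds the relevant groups for all $n$ and all $p\mid n$ at once. The classes $y$ and $z$ then survive because nothing is left that could hit them.
* **No $e_i$ is computed.** Gauss's lemma gives the ring modulo torsion. One Chern class of the adjoint representation detects $e_2x^2$.

Several ingredients are borrowed. The spectral sequence, the formula for $d_3$ and the idea of restricting to the torus are Gu's. So is restriction to $PU_2$, whose use for $x^3$ he credits to Bousfield. The triangularity behind Lemma 2(a) appears in [GZZZ, §3], as does the binomial coefficient in Lemma 3. Playing $n-p$ against $n+p$ in Lemma 2(b) was suggested by Fan's use of conjugate partitions [F, §4].

No result of these papers is assumed below. We use only the multiplicative Serre spectral sequence [M] and textbook facts about characteristic classes [MS].

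## 2. The spectral sequence

The central extension $S^1\to U_n\to PU_n$ gives a fibration $BU_n\to B\to K$. For a closed subgroup $G\subset U_n$ containing the scalars, it restricts to a fibration
$$BG\longrightarrow B(G/S^1)\longrightarrow K,$$
natural for inclusions of subgroups. We use the Serre spectral sequences for $G=S^1$, for the diagonal torus $G=T^n$, and for $G=U_n$. In each case $H^*(BG)$ is free and concentrated in even degrees, so
$$E_2^{s,t}=E_3^{s,t}=H^t(BG)\otimes H^s(K).$$
We call $s$ the *column*, and we call the position $(s,t)$ *interior* if $s,t>0$.

For $G=S^1$ the total space is contractible and $H^*(BS^1)=\mathbb Z[v]$. We have $H^1(K)=H^2(K)=0$, and $x=d_3v$ generates $H^3(K)=\mathbb Z$. The next lemma and its proof are classical; we include them for completeness.

**Lemma 1.**

(a) *For $p$ odd and $4\le s\le2p+4$, the group $H^s(K)_{(p)}$ is $\mathbb Z/p$ if $s=2p+2$, and zero otherwise.*

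(b) *For $4\le s\le10$, the group $H^s(K)_{(2)}$ is $\mathbb Z/2$ if $s=6,9,10$, and zero otherwise. The generators in degrees $6$ and $9$ are $x^2$ and $x^3$.*

*Proof.* Take $G=S^1$, so that nothing of positive degree survives. Since $d_3(v^{k+1})=(k+1)v^kx$, the map $d_3$ is injective on column $0$ in positive degrees, and its cokernel at $(3,2k)$ is $\mathbb Z/(k+1)$. So for $s>3$ the group $H^s(K)$ must be killed from interior positions of total degree $s-1$. We localize and work upwards in $s$.

(a) The first nonzero cokernel is the $\mathbb Z/p$ at $(3,2p-2)$. Hence $H^s=0$ for $3<s<2p+2$, and this $\mathbb Z/p$ must map isomorphically onto $H^{2p+2}$. The next available positions, $(2p+2,2)$ and $(3,4p-2)$, have total degree at least $2p+4$. Hence $H^{2p+3}=H^{2p+4}=0$.

(b) The cokernels at $(3,2),(3,4),(3,6)$ are $\mathbb Z/2,\,0,\,\mathbb Z/4$. So $H^4=H^5=0$, the group $H^6=\mathbb Z/2$ is generated by $d_3(vx)=x^2$, and $H^7=H^8=0$. The class $vx^2$ is not hit, so $H^9=\mathbb Z/2$ is generated by $d_3(vx^2)=x^3$. Finally, $d_3(v^3x)=v^2x^2\ne0$ leaves a $\mathbb Z/2$ at $(3,6)$, which must map isomorphically onto $H^{10}$. ∎

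In particular $H^5(K)=H^7(K)=0$. Let $y$ generate $H^8(K)=\mathbb Z/3$, and let $z$ generate $H^{10}(K)=\mathbb Z/2$. We also write $x,y,z$ for their images in $H^*(B)$.

For $G=T^n$ we have $H^*(BT^n)=\mathbb Z[v_1,\dots,v_n]$. Each $v_i$ restricts to $v$ on the scalars, so $d_3v_i=x$. The Leibniz rule gives
$$d_3(f\xi)=(\nabla f)\,x\xi\quad\text{for }f\in H^*(BG),\ \xi\in H^*(K),\qquad\text{where }\nabla=\sum_{i=1}^n\frac{\partial}{\partial v_i}.\tag{1}$$
The ring $\Lambda=H^*(BU_n)=\mathbb Z[c_1,\dots,c_n]$ embeds in $H^*(BT^n)$ as the symmetric polynomials, with $c_k$ the $k$th elementary one. Hence (1) also holds for $G=U_n$: for $\xi=1$ by naturality, and then in general by the Leibniz rule.

From now on $E_r$ denotes the spectral sequence for $G=U_n$. Let $\Lambda_w=H^{2w}(BU_n)$, and put
$$C_w=\Lambda_w/\nabla\Lambda_{w+1}.$$
Only $d_3$ can enter column $3$. So $E_r^{3,2w}$ is a subgroup of $C_w$ for all $r\ge4$. Since $\nabla c_1=n$, we get
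$$H^3(B)=\mathbb Z/n,\quad\text{generated by }x.\tag{2}$$

## 3. Two lemmas

In this section $p$ is a prime dividing $n$, and everything is localized at $p$.

**Lemma 2.**

(a) *For $w>0$, the module $C_w$ is spanned by the monomials in $c_1,c_2,\dots$ whose largest index is divisible by $p$. In particular $C_w=0$ for $0<w<p$.*

(b) *The module $C_p$ is generated by $c_p$, and is killed by both $n-p$ and $2p$.*

*Proof.* Let $h_k$ be the sum of all monomials of degree $k$ in $v_1,\dots,v_n$. Like the $c_k$, the $h_k$ generate $\Lambda$ as an algebra. Set $c_0=h_0=1$, and $c_k=0$ for $k>n$. Comparing coefficients of monomials gives, for all $k\ge0$,
$$\nabla c_{k+1}=(n-k)c_k,\qquad \nabla h_{k+1}=(n+k)h_k.\tag{3}$$

Write a monomial in the $c_i$ as $c_km$, where $k\ge1$ is its largest index. Expanding $\nabla(c_{k+1}m)$ gives
$$(n-k)\,c_km=-c_{k+1}\nabla m\qquad\text{in }C_w.$$
If $p\nmid k$, then $n-k$ is a unit, so $c_km$ is a combination of monomials with largest index $k+1$. Indices cannot exceed $w$, so repeating this step proves (a).

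Thus $C_p$ is generated by $c_p$, and by (3) it is killed by $n-p$. The same argument with $h_k$ in place of $c_k$ shows that $C_p$ is generated by $h_p$ and killed by $n+p$. Subtracting proves (b). ∎

**Lemma 3.** *The class $c_px\in E_3^{3,2p}$ is not a permanent cycle.*

*Proof.* Suppose it is. Then its image in the spectral sequence for $G=T^n$ is a permanent cycle of odd total degree. Since $T^n/S^1$ is a torus, its classifying space has no odd cohomology, so this image is a boundary. Only $d_3$ enters column $3$. Hence
$$c_p=\nabla g\qquad\text{for some }g\in\mathbb Z_{(p)}[v_1,\dots,v_n].$$
Substitute $(v_1,\dots,v_n)=(t+1,t,\dots,t)$. By the chain rule,
$$\binom np t^p+\binom{n-1}{p-1}t^{p-1}=\frac{d}{dt}\,g(t+1,t,\dots,t).$$
The coefficient of $t^{p-1}$ in a derivative is divisible by $p$. But $\binom{n-1}{p-1}=\prod_{i=1}^{p-1}\frac{n-i}{i}$ is prime to $p$, a contradiction. ∎

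## 4. The torsion

The terms of $E_\infty$ in positive columns are the filtration quotients of the kernel of $H^k(B)\to H^k(BU_n)$. Since $\Lambda$ is torsion-free, this kernel equals the torsion subgroup whenever it is finite. The same holds after localization.

**Proof of Theorem B.** Localize at $p$. By Lemma 1, the only nonzero columns $s\le2p+4$ are $0$, $3$ and $2p+2$. By Lemma 2, the only interior terms of $E_4$ of total degree at most $2p+4$ that can be nonzero are

* $E_4^{3,2p}=C_p$, generated by $c_px$;
* $E_4^{2p+2,2}$, a subquotient of $\Lambda_1/p$.

Both have order at most $p$. By Lemma 3 the first supports a nonzero differential, and the second is the only possible target. This differential is therefore an isomorphism, and both terms die.

The $\mathbb Z/p$ at $(2p+2,0)$ could be hit only from $(3,2p-2)$. Since $C_{p-1}=0$, it survives. ∎

**Proposition 4.** *Let $n$ be even. The $2$-primary torsion of $H^k(B)$ is zero for $k=4,5,8$, and has order $\delta$ for $k=7$. For $k=6,9,10$ it is $\mathbb Z/2$, generated by $x^2,x^3,z$ respectively. If $\delta=2$, then $ux^2\ne0$ for some $u\in H^4(B)$.*

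*Proof.* **Upper bounds.** Localize at $2$. The nonzero columns $s\le10$ are $0,3,6,9,10$. So the interior positions of total degree at most $10$ that we must consider are
$$(3,2),\quad(3,4),\quad(3,6),\quad(6,2),\quad(6,4).$$
By Lemma 2, $C_1=0$, the order of $C_2$ divides $\gcd(n-2,4)=2\delta$, and $C_3$ is generated by $c_1c_2$. Since $\nabla(c_2^2)=2(n-1)c_1c_2$, the order of $C_3$ is at most $2$.

As $n$ is even and $2x^2=0$, formula (1) gives three nonzero differentials:
$$d_3(c_2x)=c_1x^2,\qquad d_3(c_1c_2x)=c_1^2x^2,\qquad d_3(c_2x^2)=c_1x^3.$$

* The first shows that $E_4^{6,2}=0$, and that $E_4^{3,4}$ is a proper subgroup of $C_2$. So $E_4^{3,4}$ has order at most $\delta$.
* The second shows that $E_4^{3,6}$ is a proper subgroup of $C_3$, so it is zero.
* The second and third show that $E_4^{6,4}=0$, since $E_3^{6,4}$ has $\mathbb F_2$-basis $c_1^2x^2,\ c_2x^2$.

In positive columns and total degrees $4$ to $10$, all that remains is $E_4^{3,4}$ and the classes $x^2,x^3,z$ on the bottom row.

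**Lower bounds.** The class $z$ could be hit only by $d_7$ from $(3,6)$. That term is zero, so $z\ne0$.

Write $n=2m$, and embed $U_2$ in $U_n$ by $g\mapsto g\otimes I_m$. This gives a map $j\colon BSO_3=BPU_2\to B$ over $K$. By (2) for $n=2$, the class $j^*x$ generates $H^3(BSO_3)=\mathbb Z/2$. Its reduction in
$$H^*(BSO_3;\mathbb F_2)=\mathbb F_2[w_2,w_3]$$
is therefore nonzero, and so equals $w_3$. Hence $x^2\neq0$ and $x^3\ne0$.

Let $V$ be the complex vector bundle on $B$ given by the conjugation action of $PU_n$ on $M_n(\mathbb C)$, and put $u=c_2(V)$. As a representation of $PU_2$, the space $M_n(\mathbb C)$ is the sum of $m^2$ copies of $M_2(\mathbb C)$. In turn, $M_2(\mathbb C)$ is a trivial line plus the complexified standard representation of $SO_3$. For any real bundle $\eta$ we have $c(\eta\otimes\mathbb C)\equiv w(\eta)^2\pmod 2$. Therefore
$$c(j^*V)\equiv(1+w_2^2+w_3^2)^{m^2}\pmod2.$$
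If $\delta=2$, then $m$ is odd, so $j^*(ux^2)$ reduces to $w_2^2w_3^2\ne0$. In particular $ux$ is a torsion class of degree $7$ with nonzero reduction mod $2$, so the bound $\delta$ is attained. ∎

## 5. Proof of Theorem A

Let $\mathcal T\subset H^*(B)$ be the torsion ideal, and let $F=H^*(B)/\mathcal T$. The fibre $B(\mathbb Z/n)$ of $BSU_n\to B$ is $\mathbb Z[1/n]$-acyclic, so
$$H^*(B)[1/n]\cong H^*(BSU_n)[1/n]=\mathbb Z[1/n][c_2,\dots,c_n].$$
Thus there is no $p$-torsion for $p\nmid n$, and $F$ has the same rank as $\mathbb Z[c_2,\dots,c_n]$ in each degree. Moreover $F$ embeds in $\Lambda$, because $BSU_n\to B$ factors through $BU_n$. So $F^{2w}=E_\infty^{0,2w}$.

**The ring modulo torsion.** Columns $5$ and $7$ vanish, so $F^{2w}=\ker(\nabla\colon\Lambda_w\to\Lambda_{w-1})$ for $w=2,3$. Choose $e_2\in H^4(B)$ generating $F^4\cong\mathbb Z$. If $n\ge3$, choose $e_3\in H^6(B)$ generating $F^6\cong\mathbb Z$.

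If a nonzero integer multiple of a polynomial lies in $\ker\nabla$, then so does the polynomial. Hence the images of $e_2$ and $e_3$ in $\mathbb Z[c_1,\dots,c_n]$ have content $1$. By Gauss's lemma, so do the images of $e_2^2$ and $e_2e_3$. These products are therefore not proper multiples in the lattices $F^8$ and $F^{10}$, and each extends to a basis.

Counting ranks, we need one more basis element $e_4$ exactly when $n\ge4$, and one more basis element $e_5$ exactly when $n\ge5$. Lift these to $H^*(B)$. Then:

$(*)$ *In degrees at most $10$, the monomials in the $e_i$ map to a basis of $F$.*

**The torsion and the relations.** By (2), Theorem B and Proposition 4, the groups $\mathcal T^k$ with $k\le10$ vanish except for the following cyclic groups.

| $k$ | $3$ | $6$ | $7$ | $8$ | $9$ | $10$ |
|---|---|---|---|---|---|---|
| order | $n$ | $\epsilon_2$ | $\delta$ | $\epsilon_3$ | $\epsilon_2$ | $\epsilon_2$ |
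| generator | $x$ | $x^2$ | $e_2x$ | $y$ | $x^3$ | $z$ |

Only the generator in degree $7$, when $\delta=2$, needs comment. Since $H^4(B)=\mathbb Ze_2$, the class $u$ of Proposition 4 is a multiple of $e_2$. So $e_2x^2\ne0$. It follows that $e_2x$ generates $\mathcal T^7$, and also that $e_2x^2=z$.

If $n\ge3$, then $e_3x$ lies in $\mathcal T^9=\{0,x^3\}$. Replacing $e_3$ by $e_3+x^2$ if necessary, we get $e_3x=0$. This does not affect $(*)$.

All the generators of $I_n$ now vanish in $H^*(B)$, so we have a ring homomorphism $A_n\to H^*(B)$.

**There are no further relations.** The monomials of degree at most $10$ that involve $x$, $y$ or $z$ are
$$x,\quad x^2,\quad e_2x,\quad y,\quad x^3,\quad e_3x,\quad z,\quad e_2x^2.$$
In $A_n$ we have $e_3x=0$, while $e_2x^2$ equals $0$ if $\delta=1$ and $z$ if $\delta=2$. So in degrees at most $10$, the ideal $(x,y,z)\subset A_n$ is spanned by the six generators in the table, and each is killed by the order listed there. This ideal therefore maps isomorphically onto $\mathcal T$ in these degrees.

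By $(*)$, the quotient $A_n/(x,y,z)=\mathbb Z[e_2,\dots,e_{\min(5,n)}]$ maps isomorphically onto $F$ in the same degrees. Hence $A_n\to H^*(B)$ is an isomorphism in degrees at most $10$. ∎
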